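# A short proof of homological stability for mapping class groups of 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Hatcher–Wahl stability theorem for mapping class groups of 3-manifolds and for their quotients by twists. An elementary comparison of links replaces the colouring argument, and a covering-space argument replaces the Hendriks–Laudenbach theorem. We improve the range for filling the last fixed boundary component from $2i+4$ to $2i+2$. We also show that one extreme case of the original statement is false, and determine exactly when it fails.

## 1. Introduction

Throughout, $M,N,P$ are compact connected oriented smooth 3-manifolds, diffeomorphisms preserve orientation, and homology has integer coefficients. For a compact subsurface $R\subset\partial M$, put
$$\Gamma(M)=\pi_0\operatorname{Diff}(M\text{ rel }R).$$
Let $T\subset\partial M\setminus R$ be a compact subsurface, possibly empty, that is $\Gamma(M)$-invariant up to isotopy. Twists along spheres, and along discs with boundary in $T$, generate a normal subgroup $K(M)$. Put $A(M)=\Gamma(M)/K(M)$. **The letter $G$ stands for either $\Gamma$ or $A$.**

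A *half-ball* in $M$ always meets $\partial M$ exactly in its flat face, which is a disc in $R$. By uniqueness of collars, diffeomorphisms and isotopies can be taken to be the identity on it. Forming a connected sum inside a half-ball therefore gives a *stabilization map* $G(M)\to G(M\#P)$. Here $R$ is unchanged, and $T$ is given in the larger manifold and restricted to the smaller one.

**Theorem A.** *Let $\emptyset\ne R\subset\partial N$. The stabilization map*
$$H_i\,G(N\#P^{\#n})\longrightarrow H_i\,G(N\#P^{\#(n+1)})$$
*is bijective for $n\ge 2i+2$ and surjective for $n\ge 2i+1$.*

Next let $Q$ be $D^3$ or $S^1\times D^2$, and in $M\#Q$ add $\partial Q$ to $R$. Filling $Q$ up to $S^3$ gives a *filling map* $G(M\#Q)\to G(M)$. Call the situation *exceptional* if all of the following hold:

- $G=\Gamma$;
- $R\subset \partial M$ is empty;
- the twist along the new boundary sphere is trivial in $\Gamma(M\#D^3)$.

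Write $r(M)$ for the number of $S^1\times S^2$ summands of $M$.

**Theorem B.** *Outside the exceptional case, the filling map is bijective on $H_i$ when $r(M)\ge 2i+2$.*

**Proposition C.** *In the exceptional case, if $r(M)\ge2$, then $H_i\,\Gamma(M\#D^3)\to H_i\,\Gamma(M)$ fails to be bijective for some $i\le3$. This case occurs for $M=(S^1\times S^2)^{\#n}$.*

### Previous work

Theorems A and B are parts (i) and (ii) of the main theorem of Hatcher and Wahl [HW10, Theorem 1.1], with two differences when $R=\emptyset$. Their range there is $2i+4$, and they do not exclude the exceptional case. Proposition C shows that it must be excluded. So we prove their whole theorem apart from this case, which we disprove.

To my knowledge, [HW10] contains the only earlier proof in this generality. It is also the source for the recent survey [B+]. Randal-Williams and Wahl [RWW] extend the theorem to twisted coefficients, using the geometric results of [HW10]. Other methods cover related special families: $\operatorname{Aut}(F_n)$ [Be], and automorphism groups of free products [CDG].

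### What is new

We keep Quillen's strategy and the tethered complexes of [HVW, HW10]. We replace the three long steps of the original proof.

1. **Connectivity.** The colouring lemma and the two-stage construction of retriangulated discs [HW10, §3] are replaced by Proposition 6. Its proof only filters chain complexes.
2. **Stabilizers.** The proof that stabilization is injective [HW10, Proposition 2.3] uses the Hendriks–Laudenbach theorem on diffeomorphism groups of reducible manifolds. We lift an isotopy to a covering space instead (Lemma 3). The same lemma identifies all simplex stabilizers. This lets us use one coset construction, as in [RWW], for both $\Gamma$ and $A$, with no framings of arcs to track.
3. **The last boundary sphere.** Three nested spectral sequences [HW10, Theorem 6.3] are replaced by the Čech resolution of one group surjection. This gives the better range.

Lemmas 1, 5 and 7, the spectral sequence argument of §5, and the ideas of §§6.1–6.2 come from [HW10] and its predecessors. They are proved here. No result of [HW10] is assumed.

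### Results used

We use the loop theorem, the Poincaré conjecture, and the theorems of Smale and Cerf that $\operatorname{Diff}(S^2)$, $\operatorname{Diff}(D^2\text{ rel }\partial)$ and $\operatorname{Diff}(D^3\text{ rel }\partial)$ are connected. We also use the following results, all of which are inputs to [HW10] too.

**(P)** The oriented prime summands of $M$ are unique up to order and diffeomorphisms that are the identity on $\partial M$. This relative form is what the usual proof gives [He, Ch. 3], since that proof changes the pieces only by punctured spheres.

The *sphere complex* $\mathcal S(M)$ has as simplices the isotopy classes of systems of disjoint, non-parallel spheres, none of which bounds a ball or is boundary-parallel. It is finite-dimensional by Kneser finiteness.

**(S1)** A system is determined up to isotopy by the isotopy classes of its members. Its link is the join of the sphere complexes of the complementary pieces ([L], [HW05, §2]).

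**(S2)** $\mathcal S(M)$ is contractible if $M$ has at least two prime summands other than $D^3$ [HW05, Theorem 3.1, statement (1)].

**(S3)** The subcomplex of systems with connected complement is $(r(M)-2)$-connected [HW05, Proposition 3.2].

**(S4)** Let $C$ be a meridian in the boundary of an $S^1\times D^2$ summand of $M$. Consider systems of discs with boundary $C$, disjoint interiors and connected complement. The complex of isotopy classes of these systems is $(r(M)-1)$-connected [HW05, Theorem 3.1].

Boundary spheres created by cutting are always added to $R$. By (P), a diffeomorphism of $\partial M$ extends over $M$ exactly when it extends over the disjoint union of the prime summands. So $T$ remains invariant when we add or remove summands whose boundary is empty or lies in $R$.

## 2. Twists and isotopies

**Lemma 1.** *Let $F\subset M$ be a disjoint union of spheres and of discs with boundary in $R$. Then $K(M)$ is generated by twists along spheres and discs disjoint from $F$.*

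*Proof.* Let $S$ be a sphere, or a disc with boundary in $T$, transverse to $F$. The intersection consists of circles. Surger $S$ along an innermost disc $D\subset F$. This gives surfaces $S',S''$, each meeting $F$ in fewer circles.

A regular neighbourhood of $S\cup D$ is $S\times[0,1]$ with a ball removed, and its frontier consists of copies of $S,S',S''$. Rotating this neighbourhood through a full turn about an axis gives the relation $t_S=t_{S'}^{\pm1}t_{S''}^{\pm1}$ among the twists. Induct on the number of circles. ∎

The next lemma is a standard consequence of the Poincaré conjecture.

**Lemma 2.** *A compact connected 3-dimensional submanifold $C$ of a simply connected 3-manifold $V$ without boundary embeds in $S^3$.*

*Proof.* Induct on the sum of the squares of the genera of the components of $\partial C$. If they are all spheres, then $\pi_1C$ is a free factor of $\pi_1V=1$. So $C$ is a punctured $S^3$.

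Otherwise the loop theorem gives a compressing disc for $\partial C$ in $V$. Add its neighbourhood to $C$ if it lies outside $C$, and remove its neighbourhood if it lies inside. The resulting components embed by induction, which settles the first case.

In the second case, $C$ is recovered by attaching a 1-handle. The handle either joins two components, or has both ends on the same boundary component, because closed surfaces separate $V$. Either attachment can be carried out in $S^3$. ∎

**Lemma 3 (covering lemma).** *Let $M^\circ$ be $M$ minus finitely many disjoint open interior balls. Form $M^+$ by gluing a compact oriented manifold to $M^\circ$ along the resulting spheres. Let $h$ be a diffeomorphism of $M^+$ isotopic to the identity rel $R\subset\partial M$. Suppose that $U\subset M^\circ$ is connected, meets $R$, and satisfies $h(U)\subset M^\circ$. Then $h|_U$ extends to a diffeomorphism of $M$ isotopic to the identity rel $R$.*

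*Proof.* Let $\widehat M\to M^+$ be the cover corresponding to $\pi_1M^\circ$. It contains a copy of $M^\circ$ carrying its fundamental group. By van Kampen's theorem, each of the new boundary spheres $S$ of this copy cuts off its own simply connected piece $V_S$ of $\widehat M$.

Restrict an isotopy from the identity to $h$ to $M^\circ$, and lift it. This gives an isotopy of embeddings $e_t:M^\circ\to\widehat M$ that starts at the inclusion, fixes $R$ and preserves $\partial M$. Uniqueness of lifts gives $e_1=h$ on $U$.

The trace of $e_t$ meets $V_S$ in a compact set missing $\partial V_S\setminus S$. Cap off $S$ with a ball and apply Lemma 2 in the interior of the capped piece. It follows that a neighbourhood in $V_S$ of $S$ and this compact set embeds, by the identity on $S$, in the ball of $M$ bounded by $S$.

Composing with these embeddings turns $e_t$ into an isotopy of embeddings $M^\circ\to M$. Apply isotopy extension. ∎

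## 3. Connectivity

A complex is *$c$-acyclic* if its reduced homology vanishes in degrees $\le c$. Thus $(-1)$-acyclic means nonempty. Write $|\sigma|$ for the number of vertices of a simplex. A complex is *$n$-CM* if the link of each simplex $\sigma$, including $\sigma=\emptyset$, is $(n-|\sigma|-2)$-acyclic.

Our only tool is a homological form of the standard link argument (compare [HV, §2.1]).

**Lemma 4.** *Let $V\subset W$ be a full subcomplex. Suppose $V_\beta:=V\cap\operatorname{lk}_W\beta$ is $c$-acyclic for every nonempty simplex $\beta$ disjoint from $V$. Then $V$ is $c$-acyclic if and only if $W$ is.*

*Proof.* Filter the relative chain complex by the number of vertices outside $V$. The associated graded complex is $\bigoplus_\beta\widetilde C_{*-|\beta|}(V_\beta)$. So $H_q(W,V)=0$ for $q\le c+1$. ∎

Let $X_{\ge k}$ be the order complex of the poset of simplices of $X$ with at least $k$ vertices.

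**Lemma 5.** *If $X$ is $n$-CM, then $X_{\ge k}$ is $(n-k-1)$-acyclic.*

*Proof.* The complex $X_{\ge0}$ is a cone with apex $\emptyset$. Induct on $k$, applying Lemma 4 to $X_{\ge k+1}\subset X_{\ge k}$. Each $\beta$ is a single $\sigma$ with $|\sigma|=k$, and $V_\beta$ is the barycentric subdivision of $\operatorname{lk}_X\sigma$. This is $(n-k-2)$-acyclic. ∎

**Proposition 6.** *Let $Y$ be a nonempty complex in which every simplex lies in a facet with $n$ vertices. Let $\rho:Y\to X$ be a surjective simplicial map that is injective on each simplex. Assume:*

*(a) $\rho(\operatorname{star}\tau)$ is $n$-CM for every simplex $\tau$ of $Y$, including $\tau=\emptyset$.*

*(b) If $\rho\tau=\rho\tau'$, then replacing a vertex of $\tau$ by the corresponding vertex of $\tau'$ gives a simplex of $Y$.*

*Then $Y$ is $c$-acyclic for $c=\lfloor(n-3)/2\rfloor$.*

*Proof.* Put $k=c+2$. Since $n-k-1\ge c$, Lemma 5 and (a) show that every complex $\rho(\operatorname{star}\tau)_{\ge k}$ is $c$-acyclic. In particular, $X_{\ge k}$ is.

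For $\sigma\in X$ with $|\sigma|\ge k$, let $Y^\sigma$ be the union of the facets of $Y$ whose images contain $\sigma$. We claim that $Y^\sigma$ is $c$-acyclic. Let $V\subset Y^\sigma$ be the full subcomplex on the vertices over $\sigma$. Let $\beta$ be a simplex of $Y^\sigma$ disjoint from $V$, possibly empty. The maximal simplices of $V_\beta$ are the lifts $\alpha$ of $\sigma$ with $\alpha\cup\beta\in Y$. There is at least one such lift, and by (b) the vertices of such lifts can be chosen independently. So $V_\beta$ is a join of at least $c+2$ nonempty sets, and is $c$-acyclic. This includes $V=V_\emptyset$, so Lemma 4 proves the claim.

Now form the complex
$$W=\bigcup_{\varphi\text{ a facet of }Y}\ \varphi*(\rho\varphi)_{\ge k}\ \subset\ Y*X_{\ge k}.$$
Both $Y$ and $X_{\ge k}$ are full subcomplexes of $W$.

- The link of a simplex $\tau$ of $Y$ meets $X_{\ge k}$ in $\rho(\operatorname{star}\tau)_{\ge k}$.
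- The link of a chain in $X_{\ge k}$ with largest member $\sigma$ meets $Y$ in $Y^\sigma$.

All these complexes are $c$-acyclic. So Lemma 4 carries $c$-acyclicity from $X_{\ge k}$ to $W$, and from $W$ to $Y$. ∎

## 4. Blocks and tethers

In this section $R\neq\emptyset$ and $P\ne S^3$ is prime. Define a manifold $Z$, with distinguished boundary spheres called *feet*, as follows.

- If $P=S^1\times S^2$, then $Z=S^2\times[0,1]$ is a *tube*, with two feet.
- Otherwise $Z$ is $P$ minus an open ball, and the new sphere is its one foot.

A *block* in $M$ is the image of an orientation-preserving embedding $Z\to M\setminus R$ that takes the feet into the interior and the rest of $\partial Z$ into $\partial M$. Let $X(M)$ be the complex of isotopy classes of systems of disjoint blocks with connected complement. Let $m(M)$ be the number of prime summands of $M$ that are diffeomorphic to $P$ and miss $R$.

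**Lemma 7.** *$X(M)$ is $m(M)$-CM, and its facets have $m(M)$ vertices.*

*Proof.* Put $m=m(M)$. If $P=D^3$, then $X(M)$ is the simplex on the $m$ boundary spheres missing $R$, and we are done.

Otherwise, by (S1), the link of $\sigma$ is $X(M\setminus\sigma)$. By (P), $m(M\setminus\sigma)=m-|\sigma|$. So it suffices to show that $X(M)$ is $(m-2)$-acyclic. This is clear for $m\le1$, and for tubes it is (S3).

In the remaining case $P$ is irreducible and $m\ge2$. Taking feet identifies $X(M)$ with a full subcomplex of $\mathcal S(M)$, which is contractible by (S2). Let $\beta$ be a nonempty sphere system containing no foot, with complementary pieces $L_a$. No sphere of $\beta$ lies in a block, since $P$ is irreducible, and no $L_a$ is itself a block. Hence
$$X(M)\cap\operatorname{lk}\beta=\mathop{\ast}_a X(L_a).$$
By (P), $\sum_a m(L_a)=m$. By induction on $\dim\mathcal S(M)$, this join is $(m-2)$-acyclic. Apply Lemma 4. ∎

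### The standard model

Fix $N$ with $m(N)=0$, and disjoint half-balls in $N$, one for each foot of $Z$. For a finite set $I$, choose in each half-ball disjoint small round balls indexed by $I$. Remove them, and glue in a copy $Z_j$ of $Z$ along the spheres with index $j$. Call the result $M_I$ and put $G_I=G(M_I)$. Write $M_n$ and $G_n$ when $I=[n]=\{1,\dots,n\}$.

Moving the balls inside the half-balls, without rotating them, identifies the groups obtained from different choices. The identification is canonical, because ordered configuration spaces of points in $\mathbb R^3$ are simply connected.

Consequently $I\mapsto G_I$ is a functor on finite sets and injections: relabel, put the extra balls in a thin collar of $R$, and extend diffeomorphisms by the identity. Also, permuting the balls gives homomorphisms $\Sigma_n\to G_n$, compatible with stabilization. The automorphism of $G_n$ induced by $s\in\Sigma_n$ is conjugation by $s$. By functoriality:

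> $(*)$ A permutation $s$ conjugates the image of $G_I$ in $G_n$ to that of $G_{s(I)}$. It centralizes this image if it fixes $I$ pointwise.

Arrange the balls in a row, each in its own smaller round half-ball. Let $B_j$ be the union of the one or two small half-balls with index $j$. Let $U_j\subset M_n$ be $B_j$ with $Z_j$ inserted. Thus $U_j$ is the block $Z_j$, tethered to $R$ by one or two thickened arcs. The image of $G_I$ consists of the classes of diffeomorphisms that are the identity on $U_j$ for all $j\notin I$.

By Lemma 1, $K(M_n)$ acts trivially on $X(M_n)$, so $G_n$ acts on it. Let $x_j$ be the vertex given by $Z_j$, and write $x_J=\{x_j:j\in J\}$.

**Lemma 8.** *Every facet of $X(M_n)$ is a translate of $x_{[n]}$.*

*Proof.* Remove the $n$ blocks of the facet and cap off their feet. By (P), the result is diffeomorphic to $N$ by the identity on $\partial N$. Move the caps to the standard balls, and extend over the blocks. ∎

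**Lemma 9.** *For $I\subset[n]$, the map $G_I\to G_n$ is injective. As subgroups of $G_n$, we have $G_I\cap G_{[n]-a}=G_{I-a}$ for $a\in I$.*

*Proof.* Let $f$ be a diffeomorphism of $M_I$ that is the identity on $B_j$ for $j\notin I$, and let $f^+$ be its extension to $M_n$. Let $U$ be either $M_I\setminus\bigcup_{j\notin I}B_j$ or $U_a$. Suppose that the class of $f^+$ in $G_n$ has a representative $f'$ that is the identity on $U$. We show that the class of $f$ in $G_I$ has such a representative too. The first choice of $U$ then gives injectivity, by Cerf's theorem. The second gives the intersection formula.

We may assume that $f^+$ and $f'$ are isotopic. Indeed, if $G=A$, they differ by a product of twists. By Lemma 1, these twists can be chosen to miss the frontier discs of the $U_j$, $j\notin I$. The twists inside these $U_j$ commute with those outside. Absorb the former into $f'$ and the latter into $f$.

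Apply Lemma 3 with $M=M_I$, $M^+=M_n$ and $h=f^+(f')^{-1}$, which agrees with $f$ on $U$. We obtain a diffeomorphism $\bar h$ of $M_I$, isotopic to the identity, that agrees with $f$ on $U$. Then $\bar h^{-1}f$ is the required representative. ∎

### The tethered complex

Let $y_n$ be the trivial coset in $G_n/G_{n-1}$. Put $y_j=sy_n$ for any $s\in\Sigma_n$ with $s(n)=j$, and write $y_J=\{y_j:j\in J\}$. Let $Y_n$ be the complex with vertex set $G_n/G_{n-1}$ whose facets are the translates of $y_{[n]}$.

By construction, $G_n$ is transitive on ordered simplices of each size. By $(*)$, the stabilizer of $y_j$ is $G_{[n]-j}$. So Lemma 9 gives
$$\text{the pointwise stabilizer of }y_J\text{ is }G_{[n]\setminus J}.\tag{1}$$

**Proposition 10.** *For $n\ge1$, the complex $Y_n$ is $\lfloor(n-3)/2\rfloor$-acyclic.*

*Proof.* The map $\rho:Y_n\to X(M_n)$, $gy_j\mapsto gx_j$, is injective on each simplex. It is surjective by Lemma 8. We check the conditions of Proposition 6. We may assume $\tau=y_J$.

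(a) Put $I=[n]\setminus J$. By (1), the facets containing $\tau$ are the $G_I$-translates of $y_{[n]}$. So
$$\rho(\operatorname{star}\tau)=x_J*(G_I\cdot x_I).$$
Pushing blocks off the $B_j$, $j\in J$, gives a $G_I$-equivariant map $X(M_I)\to\operatorname{lk}(x_J)$. It is injective, because replacing the $Z_j$, $j\in J$, by balls gives a left inverse. Its image is $G_I\cdot x_I$ by Lemma 8. So $\rho(\operatorname{star}\tau)\cong x_J*X(M_I)$. This is $n$-CM by Lemma 7, since each link in it is either a cone or a link in $X(M_I)$.

(b) Write $\tau'=fy_J$, where $f$ fixes $x_a$ for all $a\in J$. Fix $j\in J$. We need an element $l$ with $ly_j=fy_j$ and $ly_a=y_a$ for $a\in J-j$.

By (S1), represent $f$ by a diffeomorphism preserving each $Z_a$, $a\in J$. The tethered blocks $f(U_j)$ and $U_a$, $a\in J-j$, then have disjoint blocks and disjoint flat faces. Arcs in general position in a 3-manifold are disjoint. So, after a further isotopy preserving $Z_j$, the set $f(U_j)$ misses these $U_a$.

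Replace $Z_j$ by balls and extend $f$ over them, giving a diffeomorphism $\bar f$ of $M_{[n]-j}$. Both $\bar f|_{B_j}$ and the inclusion embed $B_j$ away from the $U_a$, $a\in J-j$, and they agree on the flat faces. By uniqueness of collars, $\bar f|_{B_j}$ extends to a diffeomorphism $\bar l$ that is the identity on the boundary and on these $U_a$.

Define $l$ on $M_n$ to be $f$ on $U_j$ and $\bar l$ elsewhere. Then $l$ is the identity on each $U_a$, $a\in J-j$, and $f^{-1}l$ is the identity on $U_j$. So $l$ is as required. ∎

## 5. Proof of Theorem A

**Theorem 11.** *Form $M^+$ by inserting a copy of $Z$ into $M$, with each foot in a chosen half-ball. Then $G(M)\to G(M^+)$ is injective. On $H_i$ it is bijective for $m(M)\ge2i+2$ and surjective for $m(M)\ge2i+1$.*

The two feet of a tube may be near different components of $R$.

*Proof.* Put $n=m(M)$. Remove a maximal system of blocks, cap off, and move the caps into the chosen half-balls. This identifies our map with $G_n\to G_{n+1}$, which is injective by Lemma 9.

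For the homology we use Quillen's argument, by induction on $i$. The case $i=0$ is trivial. Let $C_*$ be the augmented ordered chain complex of $Y_{n+1}$. Its basis in degree $p\ge-1$ consists of the tuples $(v_0,\dots,v_p)$ spanning a simplex, with repetitions allowed. By Proposition 10, the spectral sequence
$$E^1_{pq}=H_q(G_{n+1};C_p)=\bigoplus_{\text{orbits of tuples}}H_q(\text{stabilizer})$$
converges to zero for $p+q\le(n-2)/2$. Our map is $d^1:E^1_{0,i}\to E^1_{-1,i}$.

The orbit of a tuple is determined by which of its entries are equal. So the complex of coinvariants $\overline C_*$ is exact in degrees $p<n$, with any coefficients: prefixing a new entry gives a contraction. By (1), a tuple with $k\le p+1$ distinct entries has stabilizer conjugate to $G_{n+1-k}$. For $q<i$, induction therefore shows that the natural chain map
$$E^1_{*,q}\longrightarrow\overline C_*\otimes H_q(G_{n+1})$$
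is bijective in degrees $p\le n-2q-2$ and surjective in the next degree. Hence
$$E^2_{pq}=0\quad\text{if }q<i\text{ and }p+2q+2\le n.\tag{2}$$

Suppose $n\ge2i+1$. Then $E^\infty_{-1,i}=0$, and by (2) no higher differential reaches this position. So our map is surjective.

Suppose $n\ge2i+2$. Then $E^\infty_{0,i}=0$, and again by (2) no higher differential reaches this position. The differential $d^1:E^1_{1,i}\to E^1_{0,i}$ is also zero. On the orbit of $(v,v)$ its two faces coincide. On the orbit of $(y_n,y_{n+1})$ they differ by conjugation by a transposition, which centralizes the stabilizer by $(*)$. So our map is injective. ∎

To deduce Theorem A, insert the prime summands of $P$ one at a time. A summand $S^1\times S^2$ is a tube with its feet side by side. At each step the manifold already has at least $n$ copies of the relevant prime missing $R$, so Theorem 11 applies. ∎

## 6. Proof of Theorem B

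Put $r=r(M)$, and assume $r\ge2i+2$. We use the following observation twice.

**Lemma 12.** *Consider a first-quadrant spectral sequence whose rows $E^1_{*,q}$ are semi-simplicial abelian groups, with $d^1=\sum(-1)^ad_a$. If all face maps are bijective for $q\le i$ and $1\le p\le i+2$, then the edge map from $E^1_{0,i}$ to the abutment is bijective.*

*Proof.* The identities $d_ad_{a+1}=d_ad_a$ show that all faces out of degree $p$ agree, for $2\le p\le i+2$. The identity $d_0d_2=d_1d_0$ then gives the same for $p=1$. So $d^1$ is alternately zero and bijective. Thus, for $q\le i$, we have $E^2_{0,q}=E^1_{0,q}$ and $E^2_{pq}=0$ for $1\le p\le i+1$. ∎

### 6.1. Filling a sphere, when $R\ne\emptyset$

Let $S$ be the new boundary sphere of $M\#D^3$. As in §5, present $M\#D^3$ as a standard model $M_r$, using tubes with one foot near $R$ and the other near $S$. By Theorem 11, $H_i(G_{r-1})\to H_i(G_r)$ is surjective.

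Choose an arc in $U_r$ from $R$ to $S$. A regular neighbourhood of $S$ and this arc is a punctured half-ball. It defines a stabilization map $\mu:G(M)\to G(M\#D^3)$, which is a section of the filling map. Elements of $G_{r-1}$ can be taken to be the identity on this neighbourhood, so $G_{r-1}\to G_r$ factors through $\mu$. Hence $\mu$ is surjective on $H_i$. It follows that $\mu$ and the filling map induce inverse isomorphisms on $H_i$.

### 6.2. Filling a torus, when $R\ne\emptyset$

Filling commutes with stabilization by $S^1\times S^2$ at $R$. So by Theorem A we may assume that $r$ is as large as we like.

First consider attaching a 1-handle to a manifold $L$, joining two different fixed boundary spheres $S_1,S_2$. Let $\eta$ be the induced map on $G$.

- *The map $\eta$ is injective.* Attaching a further 2-handle along the belt circle completes the 1-handle to a tube. The composite map is injective by Theorem 11.
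- *The map $\eta$ is bijective on $H_q$ if $r(L)\ge2q+2$.* Let $\mu$ be a section, as in §6.1, that inserts $S_2$ near $S_1$. Then $\eta\mu$ is stabilization by $S^1\times S^2$. Both $\mu$ and $\eta\mu$ are bijective on $H_q$.

Now let $M'=M\#(S^1\times D^2)$, and let $\mathcal D$ be its disc complex from (S4). By Lemma 1, $G(M')$ acts on $\mathcal D$. The order in which the discs leave the meridian $C$ makes $\mathcal D$ a semi-simplicial set, and the action preserves this order.

Given a $p$-simplex $\sigma$, push the boundaries of its discs apart, in order, to fixed parallel copies of $C$. A regular neighbourhood of the torus and the discs is a solid torus with $p+1$ balls removed. Let $L_\sigma$ be its complement, which is connected. Then $M'$ is the connected sum of the capped-off $L_\sigma$, the solid torus, and $p$ copies of $S^1\times S^2$. By (P), as in Lemma 8, the action on $p$-simplices is transitive.

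A mapping class preserving $\sigma$ can be represented by a diffeomorphism preserving each disc. By Smale's theorem, it can then be made the identity on the neighbourhood. So the stabilizer of $\sigma$ is the image of $G(L_\sigma)$.

For a vertex $v$, the map $G(L_v)\to G(M')$ has a left inverse. Indeed, attaching a 2-handle along the longitude turns the once-punctured solid torus into a collar on $L_v$. For $p\ge1$, forgetting one disc attaches a 1-handle to $L_\sigma$ as above. Consequently each stabilizer is isomorphic to $G(L_\sigma)$, and the face inclusions between stabilizers are maps $\eta$.

For large $r$, Lemma 12 applies to the spectral sequence
$$E^1_{pq}=H_q\,G(L_{\sigma_p})\Longrightarrow H^{G(M')}_{p+q}(\mathcal D),$$
where $\sigma_p$ is any $p$-simplex. With (S4), it shows that $G(L_v)\to G(M')$ is bijective on $H_i$. The composite $G(L_v)\to G(M')\to G(M)$ fills a sphere, so it is bijective on $H_i$ by §6.1. Hence so is $G(M')\to G(M)$.

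### 6.3. The case $R=\emptyset$

By §§6.1–6.2, the maps from $G(M\#(S^1\times D^2)\#D^3)$ that fill just one of the two new boundary components are bijective on $H_i$. So it suffices to treat $Q=D^3$. We resolve by punctures, as Randal-Williams does for surfaces [RW].

Let $M^s$ be $M$ minus $s$ balls, all chosen inside one fixed ball. Put $\pi=\pi_1M$. Let $\tilde\pi$ be the fundamental group of the oriented frame bundle of $M$, a central extension of $\pi$ by $\mathbb Z/2$. By general position, the space of orientation-preserving embeddings of $s$ balls in $M$ is connected, with fundamental group $\tilde\pi^s$. Restricting diffeomorphisms to the balls gives an exact sequence
$$\tilde\pi^s\to\Gamma(M^s)\to\Gamma(M)\to1,$$
in which the factors $\mathbb Z/2$ give the boundary twists. Put $\Pi=\tilde\pi$ if $G=\Gamma$, and $\Pi=\pi$ if $G=A$. Since $K(M^s)\to K(M)$ is surjective, in both cases we get an exact sequence
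$$\Pi^s\to G(M^s)\to G(M)\to1.\tag{3}$$

Twists act trivially on $\pi_1M^1=\pi$, and $\Pi$ acts on it by conjugation. The group $\pi$ has trivial centre, since $r\ge2$. So $\Pi\to G(M^1)$ is injective outside the exceptional case. In the exceptional case its kernel is $\mathbb Z/2$.

Assume that we are not in the exceptional case. Consider the $s$ maps $G(M^s)\to G(M^1)$ that fill all spheres but one. Together they are injective on $\Pi^s$. So (3) gives
$$G(M^s)\cong G(M^1)\times_{G(M)}\cdots\times_{G(M)}G(M^1)\qquad(s\text{ factors}).$$
Thus $p\mapsto G(M^{p+1})$ is the Čech nerve of the surjection $G(M^1)\to G(M)$, and its face maps fill spheres.

The Čech nerve of a surjection of sets resolves the target. Applying this in each degree of the bar construction gives a spectral sequence
$$E^1_{pq}=H_q\,G(M^{p+1})\Longrightarrow H_{p+q}\,G(M).$$
By §6.1, all face maps are bijective for $q\le i$. Lemma 12 completes the proof of Theorem B. ∎

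## 7. Proof of Proposition C

In the exceptional case, §6.3 gives an extension
$$1\to\pi\to\Gamma(M^1)\to\Gamma(M)\to1.$$
Suppose that the filling map were bijective on $H_i$ for all $i\le3$. It would then be bijective on $H^2(-;\mathbb F_2)$ and $H^3(-;\mathbb F_2)$. In the Lyndon–Hochschild–Serre spectral sequence, the first fact forces $E_\infty^{1,1}=0$. The second forces $d_2:E_2^{1,1}\to E_2^{3,0}$ to vanish. No other differential involves this position, so
$$E_2^{1,1}=H^1\bigl(\Gamma(M);H^1(M;\mathbb F_2)\bigr)=0.$$

The spin structures on $M$ form a $\Gamma(M)$-equivariant torsor over $H^1(M;\mathbb F_2)$. This vanishing would therefore give a spin structure fixed by $\Gamma(M)$.

But the twist along a nonseparating sphere fixes no spin structure (compare [BBP]). To see this, take a loop crossing the sphere once, along the axis of the twist. The twist fixes the loop pointwise and changes a framing along it by the generator of $\pi_1SO(3)$. This contradiction proves the first assertion.

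For $M=(S^1\times S^2)^{\#n}$, the manifold $M^1$ is a ball with $2n$ holes whose boundaries are glued in pairs. By the relation in the proof of Lemma 1, its boundary twist is the product of the $2n$ twists around the holes. These cancel in pairs, so the exceptional case occurs. ∎

The step of [HW10] that fails is Case 2 in the proof of Theorem 6.3. It treats the products of paired boundary twists, after cutting along $p+1$ spheres, as a basis of a subgroup $(\mathbb Z/2)^{p+1}$. For $M=(S^1\times S^2)^{\#n}$, the product of all of them is trivial.

## References

- **[B+]** P. Bader, R. Boyd, G. Carfora, G. Corrigan, D. Galvin, C. Nagy, J. Nicholson, W. Niu, I. Nonino, M. Pencovitch, M. Powell, *A survey on mapping class groups of 3-manifolds*, arXiv:2609.00233.
- **[Be]** M. Bestvina, *Homological stability of $\operatorname{Aut}(F_n)$ revisited*, Adv. Stud. Pure Math. 73 (2017).
- **[BBP]** T. Brendle, N. Broaddus, A. Putman, *The mapping class group of connect sums of $S^2\times S^1$*, arXiv:2012.01529.
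- **[CDG]** G. Collinet, A. Djament, J. Griffin, *Stabilité homologique pour les groupes d'automorphismes des produits libres*, arXiv:1109.2686.
- **[HV]** A. Hatcher, K. Vogtmann, *Tethers and homology stability for surfaces*, Algebr. Geom. Topol. 17 (2017), 1871–1916.
- **[HVW]** A. Hatcher, K. Vogtmann, N. Wahl, *Erratum to: Homology stability for outer automorphism groups of free groups*, Algebr. Geom. Topol. 6 (2006), 573–579.
- **[HW05]** A. Hatcher, N. Wahl, *Stabilization for the automorphisms of free groups with boundaries*, Geom. Topol. 9 (2005), 1295–1336. Its erratum, Geom. Topol. 12 (2008), 639–641, concerns §4, which we do not use.
- **[HW10]** A. Hatcher, N. Wahl, *Stabilization for mapping class groups of 3-manifolds*, Duke Math. J. 155 (2010), 205–269; arXiv:0709.2173.
- **[He]** J. Hempel, *3-Manifolds*, Ann. of Math. Studies 86, 1976.
- **[L]** F. Laudenbach, *Topologie de la dimension trois: homotopie et isotopie*, Astérisque 12, 1974.
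- **[RW]** O. Randal-Williams, *Resolutions of moduli spaces and homological stability*, J. Eur. Math. Soc. 18 (2016), 1–81.
- **[RWW]** O. Randal-Williams, N. Wahl, *Homological stability for automorphism groups*, Adv. Math. 318 (2017), 534–626.
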